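\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thrm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem*{rem}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\sm{\smallsetminus}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The Singularity Theorem for Twistor Spinors]
{A Short Proof of the Singularity Theorem for Twistor Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Belgun, Ginoux and Rademacher
on the zeros of twistor spinors on compact orbifolds. The uniqueness of the
zero, the maximality of its singularity group and the rigidity in the case of
equality are all deduced from the concavity of one function along a shortest
geodesic. Neither the splitting theorem nor the theory of ALE ends is needed.

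\medskip
\noindent 2020 {\it Mathematics Subject Classification}: Primary 53C27,
Secondary 53C18, 53C20, 57R18.

\medskip
\noindent{\it Keywords:} Orbifolds, Twistor spinors, Jacobi fields.
\end{abstract}

\maketitle

\section{Introduction}

A twistor spinor $\phi$ on a Riemannian spin manifold $(M,g)$ singles out the
metric $h=|\phi|^{-4}g$ on the complement of its zero set. This metric is
Einstein, and it is Ricci-flat as soon as a zero exists. On compact manifolds
zeros are exceptional: by a theorem of A.~Lichnerowicz \cite{Lic}, first
obtained from the solution of the Yamabe problem, they occur only on the
conformal sphere. On compact orbifolds there are further examples, such as the
compactified Eguchi--Hanson space of W.~K\"uhnel and H.-B.~Rademacher
\cite{KR96}.

\noindent F.~Belgun, N.~Ginoux and H.-B.~Rademacher \cite{BGR} proved that a
zero of a non-trivial twistor spinor on a compact orbifold has the following
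properties:
\begin{enumerate}
\item It is the only zero, and it is a singular point except on the sphere;
\item Its singularity group has strictly larger order than that of any other
point, except on quotients of the sphere, where equality is possible.
\end{enumerate}

\noindent Their proof rests on three theorems. The first is an orbifold version
of the result of \cite{KR98} that each zero is an asymptotically locally
Euclidean (ALE) end of $h$. The second is the Cheeger--Gromoll splitting theorem
for orbifolds \cite{BZ}. It excludes a second end, once a line has been
constructed and the resulting product has been ruled out by the decay of the
curvature and the topology of the ends. The third is the Bishop--Gromov theorem
for orbifolds with its equality case \cite{Bo}.

\noindent The purpose of this note is to prove the full statement, Theorem
\ref{main} below, without quoting any of these. We use a single comparison
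fact: in a Ricci-flat space of dimension $n$, the $(n-1)$-th root of the area
element is concave along a shortest geodesic. Applied to the geodesics leaving
a small sphere around one zero, it shows that everything outside this sphere is
at bounded $h$-distance, so that no other zero can exist. Applied to the
geodesics leaving a point, it gives the inequality and its equality case. The
second order Taylor expansion of $|\phi|^2$ at the zero takes the place of the
ALE structure. Apart from the basic properties of geodesics and the usual
curvature formulas, we quote three classical local results, due to Jacobi,
Weyl--Schouten and Liouville. They are stated where they are used.

\noindent The individual ingredients are known; what we contribute is the
shorter route. The idea of comparing volumes in the metric $h$ comes from
\cite{KR98} and \cite{BGR}, and our second step is a direct form of their
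argument. The concavity is the computation underlying the inequalities of
Bishop \cite{BC} and Heintze--Karcher \cite{HK}. The bound for the distance
from a mean convex hypersurface can be found, for manifolds, in the work of
A.~Kasue \cite{Ka} and M.~Li \cite{Li}. Closest to our first step is
\cite[Theorem III.1]{CS}, where I.~P.~Costa e Silva uses mean convex coordinate
spheres to show that an asymptotically flat manifold with $\Ric\ge0$ has only
one end.

\section{Geodesics on orbifolds}

Orbifolds are connected and oriented, and carry smooth metrics. Each point $x$
has a neighbourhood $B/\Gamma_x$, where $B\subset\R^n$ is a ball of normal
coordinates for an invariant metric and the finite group
$\Gamma_x\subset SO(n)$ is the {\it singularity group} of $x$. Local
computations take place on the {\it smooth covering} $B$. The singular points,
those with $\Gamma_x\neq\{1\}$, form a closed set of measure zero. They need
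not be isolated.

\noindent A {\it geodesic} is a curve which is locally the projection of a
geodesic of a smooth covering; it is determined by its restriction to any open
subinterval. We call an orbifold $N$ {\it complete} if its closed bounded
subsets are compact. In this case, just as on a manifold, geodesics extend for
all time, and shortest paths exist and are geodesics (for this background see
\cite[Section 2.5]{KL}). Each $q\in N$ then has a surjective,
$\Gamma_q$-invariant exponential map $\exp_q:\R^n\to N$. It is defined on the
tangent space of the smooth covering around $q$, and it has smooth local lifts
to the smooth coverings of $N$.

\noindent Singular points do not affect the theory of Jacobi fields. Indeed, by
stringing together finitely many smooth coverings along a geodesic segment we
obtain a Riemannian {\it manifold}, a thin tube around a lift of the segment,
which maps to $N$ preserving the lengths of curves. A segment which is shortest
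in $N$ is therefore shortest in the tube. In particular {\it Jacobi's theorem}
\cite[Ch.~11]{BC} holds: a shortest path from a point, resp.\ a hypersurface,
contains no conjugate, resp.\ focal, point in its interior.

\smallskip
\noindent We consider two kinds of families $\gamma_\xi$ of unit speed
geodesics:
\begin{enumerate}
\item[(a)] those leaving a point $q$ with velocity $\xi\in S^{n-1}$;
\item[(b)] those leaving the points $\xi$ of a hypersurface $S$ (of a smooth
covering) in the direction of a unit normal field $\nu$.
\end{enumerate}
Fix a member $\gamma$ of the family. By the Gauss lemma, the differential of
$\xi\mapsto\gamma_\xi(t)$ takes values in $\dot\gamma(t)^\perp$. Let $A(t)$ be
its matrix in a parallel orthonormal frame of $\dot\gamma^\perp$, and put
$$w(t)=|\det A(t)|^{1/(n-1)}.$$
In case (a) we have $A(0)=0$ and $A'(0)=I$. In case (b) we have $A(0)=I$ and
$A'(0)=\nabla\nu$, and we denote by $H=\frac1{n-1}\tr\nabla\nu$ the mean
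curvature of $S$ at $\gamma(0)$.

\begin{lem}\label{concave}
Let $N$ be Ricci-flat, and let $\gamma|_{[0,\ell]}$ be a shortest path from
$q$, resp.\ $S$, to $\gamma(\ell)$. Then $w$ is concave on $[0,\ell]$.
Moreover:
\begin{enumerate}
\item[(a)] In the first case $w(t)/t$ is non-increasing and at most $1$ on
$(0,\ell]$. If it is identically $1$, then $A(t)=tI$.
\item[(b)] In the second case $1+H\ell\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
The Jacobi equation reads $A''+KA=0$, where $K$ is symmetric and
$\tr K=\Ric(\dot\gamma,\dot\gamma)=0$. By Jacobi's theorem, $U=A'A^{-1}$ is
defined on $(0,\ell)$. It is symmetric, because $A^TA'-(A')^TA$ is constant
and vanishes at $0$. From $U'=-U^2-K$ and $(n-1)w'/w=\tr U$ we get
$$(n-1)\frac{w''}{w}=\frac{(\tr U)^2}{n-1}-\tr(U^2)\le0,$$
with equality only if $U=(w'/w)I$. So $w$ is concave.

\noindent In case (a) we have $w(0)=0$ and $w'(0)=1$, which gives the claim
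about $w(t)/t$. If $w(t)=t$ throughout, then $A'=A/t$, so $A(t)/t$ is constant
and equal to $A'(0)=I$. In case (b) we have $w(0)=1$ and $w'(0)=H$, so
$0\le w(\ell)\le1+H\ell$.
\end{proof}

\section{Zeros of twistor spinors and the Ricci-flat metric}

Let $(M,g)$ be a Riemannian spin orbifold with Dirac operator $D$. A spinor
field $\phi$ is a {\it twistor spinor} if, on each smooth covering and for each
vector $X$,
\begin{equation}\label{twistor}
\nabla_X\phi=X\cdot\psi,\qquad\text{where }\psi=-\tfrac1nD\phi.
\end{equation}
The following facts are standard, see \cite{BFGK}; compare also \cite{Go},
where they are studied for the scalar equation satisfied by $|\phi|^2$. We
include the computation.

\begin{lem}\label{zeros}
Let $M$ be compact of dimension $n\ge3$, let $\phi$ be a non-trivial twistor
spinor with zero set $Z\ne\emptyset$, and put $u=|\phi|^2$. For each $p\in Z$
there is a constant $c>0$ such that
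\begin{equation}\label{taylor}
u=cr^2+O(r^3),\qquad\partial_ru=2cr+O(r^2),
\end{equation}
where $r$ is the $g$-distance from $p$. The set $Z$ is finite, and the metric
$h=u^{-2}g$ on $N=M\sm Z$ is complete and Ricci-flat.
\end{lem}

\begin{proof}
By (\ref{twistor}), the spinor curvature satisfies
$R(X,Y)\phi=Y\cdot\nabla_X\psi-X\cdot\nabla_Y\psi$. The identity
$\sum_ie_i\cdot R(X,e_i)\phi=-\frac12\Ric(X)\cdot\phi$ thus becomes
$$(n-2)\nabla_X\psi=\tfrac12\Ric(X)\cdot\phi+X\cdot D\psi.$$
One more Clifford contraction gives $D\psi=-\frac{s}{4(n-1)}\phi$, where $s$
is the scalar curvature. Hence
\begin{equation}\label{psi}
\nabla_X\psi=\tfrac12P(X)\cdot\phi,\qquad
P=\tfrac1{n-2}\Big(\Ric-\tfrac{s}{2(n-1)}\,g\Big).
\end{equation}
Differentiating $du(X)=2\,\mathrm{Re}\langle X\cdot\psi,\phi\rangle$ we obtain
\begin{equation}\label{hess}
\nabla^2u=2|\psi|^2g-uP.
\end{equation}

\noindent Along any curve, (\ref{twistor}) and (\ref{psi}) form a linear ODE
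for $(\phi,\psi)$. As $\phi$ is non-trivial, $c=|\psi(p)|^2$ is positive for
$p\in Z$. At $p$ we have $u=0$, $du=0$ and $\nabla^2u=2cg$, which proves
(\ref{taylor}). So $Z$ is finite and $N$ is connected. Since
$\int_0r^{-2}dr$ diverges, $h$-bounded sets stay away from $Z$, and $h$ is
complete.

\noindent By (\ref{hess}) and the conformal transformation law of the Schouten
tensor $P$,
$$P_h=P+u^{-1}\nabla^2u-\tfrac12u^{-2}|du|^2g=\lambda h,\qquad
\lambda=2u|\psi|^2-\tfrac12|du|^2.$$
Thus $h$ is Einstein, and $\lambda$ is constant on $N$ by the contracted
Bianchi identity. But $\lambda$ is continuous on $M$ and vanishes on $Z$. So
$\lambda=0$ and $h$ is Ricci-flat.
\end{proof}

\section{Main result}

\begin{thrm}[Belgun--Ginoux--Rademacher]\label{main}
Let $\phi$ be a non-trivial twistor spinor on a compact Riemannian spin
orbifold $(M,g)$ of dimension $n\ge3$, and suppose that $\phi(p_0)=0$. Then
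$\phi$ has no other zero, and
$$\#\Gamma_q\le\#\Gamma_{p_0}\qquad\text{for all }q\neq p_0.$$
If equality holds for some $q\ne p_0$, then $M$ is conformally equivalent to
$S^n/\Gamma_q$, where $\Gamma_q\subset SO(n)\subset SO(n+1)$. In particular,
either $p_0$ is singular or $M$ is conformally equivalent to the round sphere.
\end{thrm}

\begin{proof}
Let $u$, $N$ and $h$ be as in Lemma \ref{zeros}. Let $r$ be the $g$-distance
from $p_0$, and scale $\phi$ so that $c=1$ in (\ref{taylor}). Unless stated
otherwise, distances, geodesics and volumes refer to $h$.

\medskip
\noindent{\it Step 1. The zero is unique.}
In the smooth covering around $p_0$, the small sphere $S=\{r=\eps\}$ has
$g$-mean curvature $H_g=1/\eps+O(\eps)$ with respect to $\partial_r$. Its
$h$-mean curvature with respect to $\nu=u\,\partial_r$ is therefore
$$H=uH_g-\partial_ru=-\eps+O(\eps^2).$$
Fix $\eps$ so small that $H\le-\eps/2$ on $S$ and that $\{r\le\eps\}$ contains
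no other zero. Let $x\in N$ with $r(x)>\eps$. A shortest path from $S$ to $x$
is orthogonal to $S$ and does not return to $S$, so it starts in the direction
$\nu$. By Lemma \ref{concave}(b) its length is at most $2/\eps$. Hence
$N\cap\{r\ge\eps\}$ is bounded, and thus compact. It cannot accumulate at a
zero of $\phi$, so $Z=\{p_0\}$.

\medskip
\noindent{\it Step 2. The inequality.}
Let $q\in N$, let $E=\exp_q:\R^n\to N$, and put
$$C=\{v\in\R^n\ |\ d(q,E(v))=|v|\}.$$
This set is closed, star-shaped and $\Gamma_q$-invariant, and $E(C)=N$. The
absolute Jacobian $J$ of the local lifts of $E$ is a continuous function on
$\R^n$, given along $\gamma_\xi$ by $J(t\xi)=(w(t)/t)^{n-1}$. Let $j=J$ on $C$
and $j=0$ elsewhere. By Lemma \ref{concave}(a), $j$ is at most $1$ and
non-increasing along each ray from the origin. If $\omega_n$ denotes the volume
of the Euclidean unit ball, the mean value
$$m(\rho)=\frac1{\omega_n\rho^n}\int_{|v|\le\rho}j(v)\,dv
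=\frac1{\omega_n}\int_{|v|\le1}j(\rho v)\,dv$$
is therefore at most $1$ and non-increasing in $\rho$.

\noindent Consider the shell $\Omega_\delta=\{\delta\le r\le\eps\}$ as
$\delta\to0$. By (\ref{taylor}) its radial segments have length
$\int_\delta^\eps dr/u=(1+o(1))/\delta$, uniformly in the direction. So
$\Omega_\delta$ lies within a distance $\rho_\delta=(1+o(1))/\delta$ of $q$.
Since $d\vol_h=u^{-n}d\vol_g$, its volume is
$$\vol\Omega_\delta
=\frac{n\omega_n}{\#\Gamma_{p_0}}\int_\delta^\eps\frac{1+O(r)}{r^{n+1}}\,dr
=(1+o(1))\,\frac{\omega_n\rho_\delta^n}{\#\Gamma_{p_0}}.$$
Each point of $\Omega_\delta$ is the image under $E$ of a whole
$\Gamma_q$-orbit in $C\cap\{|v|\le\rho_\delta\}$. For almost every point this
orbit has $\#\Gamma_q$ elements, because the vectors with non-trivial
stabilizer form a null set, and so does their image. The area formula, applied
over the smooth part of $N$, gives
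$\omega_n\rho_\delta^n\,m(\rho_\delta)\ge\#\Gamma_q\cdot\vol\Omega_\delta$.
Letting $\delta\to0$ and using that $m$ is non-increasing, we find
\begin{equation}\label{mean}
\frac{\#\Gamma_q}{\#\Gamma_{p_0}}\le m(\rho)\le1\qquad\text{for all }\rho>0.
\end{equation}

\medskip
\noindent{\it Step 3. The case of equality.}
Suppose that $\#\Gamma_q=\#\Gamma_{p_0}$. By (\ref{mean}), $j=1$ almost
everywhere. As $C$ is closed and $J$ is continuous, $C=\R^n$ and $J\equiv1$.
Lemma \ref{concave}(a) now gives $A(t)=tI$ along every $\gamma_\xi$, which
means that the local lifts of $E$ are isometries.

\noindent If two of these geodesics meet, then they do so at the same time
$\ell$, since both are shortest for all time. Let
$\gamma_\eta(\ell)=\gamma_\xi(\ell)$ with $\ell>0$. Following $\gamma_\eta$ up
to time $\ell$ and $\gamma_\xi$ afterwards, we obtain a shortest path, hence a
geodesic. It must be $\gamma_\xi$, so $\eta\in\Gamma_q\xi$. Therefore $E$
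induces an isometry $\R^n/\Gamma_q\to N$.

\noindent It remains to extend it conformally over $p_0$. By the
{\it Weyl--Schouten theorem}, a metric is locally conformally flat if and only
if its Weyl tensor (for $n=3$, its Cotton tensor) vanishes. This tensor
vanishes on $N$, and by continuity at $p_0$. So we may choose a coordinate ball
$B$, centred at the origin of the smooth covering around $p_0$, on which $g$ is
conformal to the Euclidean metric. Let $\pi:B\to M$ be the projection. On
$B\sm\{0\}$ it has local lifts through $E$, which are conformal and unique up
to $\Gamma_q$. As $B\sm\{0\}$ is simply connected, they yield a conformal map
$$\mu:B\sm\{0\}\to\R^n,\qquad E\circ\mu=\pi.$$
By {\it Liouville's theorem}, a conformal map from a connected open subset of
$\R^n$ to $\R^n$, $n\ge3$, is the restriction of a M\"obius transformation of
$S^n=\R^n\cup\{\infty\}$. Here $\mu(0)=\infty$, for otherwise
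$p_0=E(\mu(0))$ would lie in $N$. If we set $E(\infty)=p_0$, then $\mu^{-1}$ is
a local lift of $E$ near $\infty$. The induced bijection $S^n/\Gamma_q\to M$
thus lifts near every point to a conformal diffeomorphism, so it is a conformal
equivalence of orbifolds.

\smallskip
\noindent Finally, if $p_0$ is smooth, then (\ref{mean}) forces
$\#\Gamma_q=\#\Gamma_{p_0}=1$ for every $q\in N$, and Step 3 shows that $M$ is
conformally equivalent to $S^n$.
\end{proof}

\begin{rem}
The proof in \cite{BGR} also assumes $n\ge3$. For $n=2$ the theorem follows by
counting zeros. In this dimension (\ref{twistor}) says that the two half-spinor
components of $\phi$ are, up to conjugation, holomorphic sections of a square
root of $TM$. The square of a non-trivial component is a holomorphic vector
field $V$, with an even vanishing order $2k\ge0$ at the centre of the smooth
covering around any point $x$. If $\Gamma_x=\Z_a$, acting by rotations of a
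holomorphic coordinate $z$, invariance implies that $a$ divides $2k-1$. So
$k\ge1$ whenever $x$ is singular or $\phi(x)=0$. At such a point $V$ descends
to the underlying Riemann surface, whose coordinate is $z^a$, with a zero of
order $1+(2k-1)/a\ge2$. The orders of all zeros add up to the Euler
characteristic of this surface, which is at most $2$. Hence the surface is the
Riemann sphere and $p_0$ is the only such point, which gives all the
assertions.
\end{rem}

\section{Examples}

Two known examples illustrate the estimates in the proof.

\begin{exa}
Let $n=2k\ge4$ and let $\Gamma\subset SU(k)$ be finite. A parallel spinor on
$\R^n/\Gamma$ defines a twistor spinor on $S^n/\Gamma$ which vanishes at
$p_0=\infty$. Choose $g$ in the conformal class so that near $p_0$ it is the
Euclidean metric of the inverted coordinates. Then $\{r=\eps\}$ is the sphere
of radius $1/\eps$ around the vertex $q=0$. We find $w(t)=1-\eps t$ in Step 1
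and $w(t)=t$ in Step 2, so both parts of Lemma \ref{concave} are sharp.
\end{exa}

\begin{exa}
The compactified Eguchi--Hanson space (see \cite{KR96} and
\cite[Section 6]{BGR}) has a single singular point, with group $\Z_2$, at which
its twistor spinors vanish. Here the lower bound in (\ref{mean}) equals $1/2$
for every $q\ne p_0$, and the orbifold is not conformally flat.
\end{exa}

\end{document}
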